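\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{On monochromatic triangles of prescribed size in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

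\begin{document}
\begin{abstract}
We show that the Furstenberg--Katznelson--Weiss problem on large triangles has a negative answer for arbitrary finite colourings of the plane. For every triangle $\Delta$, some finite colouring has no monochromatic congruent copy of $\lambda\Delta$ for a dense set of $\lambda>0$. We also study integer dilates when the shape of $\Delta$ generates an imaginary quadratic field $K$. If $p$ ramifies in $K$, then all dilates prime to $p$ can be avoided. If every prime factor of $q$ splits in $K$, then no residue class modulo $q$ can be avoided.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Identify the plane with $\C$. By a triangle we mean three non-collinear points, which we normalize as
\[
 \Delta=\{0,1,\omega\},\qquad \omega\in\C\setminus\R.
\]
Call a set $D\subset(0,\infty)$ \emph{avoidable} for $\Delta$ if some finite colouring of the plane has no monochromatic congruent copy of $\lambda\Delta$ for any $\lambda\in D$. No regularity is required of the colour classes. Colourings can be rescaled, so avoidability depends only on the shape of $\Delta$.

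Gallai's theorem says that the set of all positive integers is not avoidable. This paper asks how far the size of the monochromatic copy can be prescribed. In particular, must a finite colouring contain monochromatic copies of $\lambda\Delta$ for all sufficiently large $\lambda$? This is the form, for arbitrary colourings, of the triangle problem arising from the work of Furstenberg, Katznelson and Weiss~\cite{FKW} and of Bourgain~\cite{Bourgain}.

\subsection{Main results}
The answer is negative for every triangle.

\begin{theorem}\label{thm:main}
For every triangle $\Delta$ there is a dense set $D\subset(0,\infty)$ which is avoidable for $\Delta$. Every subset of $(0,\infty)$ that is algebraically independent over $\Q(\omega,\bar\omega)$ is also avoidable. In both cases $24^8$ colours suffice.
\end{theorem}

By the Lebesgue density theorem, a set of positive measure contains a translate of every sufficiently small dilate of $\Delta$. Thus arbitrary colourings cannot in general be replaced by measurable ones.

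\begin{corollary}\label{cor:measurable}
For every triangle there is an avoidable set of sizes which no Lebesgue measurable colouring avoids, even with countably many colours.
\end{corollary}

For integer sizes the answer depends on arithmetic. Call $\Delta$ \emph{quadratic} if the squares of its side lengths have rational ratios. Equivalently, $K=\Q(\omega)$ is an imaginary quadratic field. A triangle with integer sides and area $A$ is quadratic, with $K=\Q(iA)$.

\begin{theorem}\label{thm:ramified}
Let $p$ be a prime. The set of positive integers not divisible by $p$ is avoidable for $\Delta$, with $(2p)^8$ colours, in each of the following cases:
\begin{enumerate}
\item $\Delta$ is quadratic and $p$ ramifies in $K$;
\item $\omega$ and $\bar\omega$ are algebraically independent, as is the case for almost every $\Delta$.
\end{enumerate}
\end{theorem}

For instance, one finite colouring avoids all equilateral triangles whose side is an integer prime to $3$. Some prime ramifies in every $K$, and a single size is always avoidable. Hence the set of primes is avoidable for every quadratic triangle.

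At split primes the opposite holds, and Gallai's theorem can be strengthened.

\begin{theorem}\label{thm:split}
Let $\Delta$ be quadratic, let $q\ge2$ be an integer all of whose prime factors split in $K$, and let $b\ge1$ be an integer. Every finite colouring of the plane contains a monochromatic congruent copy of $n\Delta$ for some positive integer $n\equiv b\pmod q$.
\end{theorem}

\begin{corollary}\label{cor:odd}
Let $\Delta$ be quadratic with $K=\Q(\sqrt{-m})$, where $m$ is squarefree. The odd positive integers are avoidable for $\Delta$ if $m\equiv1,2\pmod4$. They are not avoidable if $m\equiv7\pmod8$.
\end{corollary}

For example, every finite colouring contains a monochromatic triangle with sides $4n,5n,6n$ and $n$ odd, since here $K=\Q(\sqrt{-7})$. The same statement for $3n,4n,5n$ is false.

Our methods do not decide the case of inert primes, which is $m\equiv3\pmod8$ in Corollary~\ref{cor:odd}. Theorem~\ref{thm:main} also makes no assertion about the triangle problem for measurable sets.

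\subsection{Relation to prior works}
Furstenberg, Katznelson and Weiss~\cite{FKW} proved that a measurable planar set of positive upper density realizes all large distances; see also~\cite{FM}. They showed that every neighbourhood of fixed width of such a set contains all large dilates of any triangle. Bourgain~\cite{Bourgain} obtained exact copies of all large dilates of $k$ affinely independent points in $\R^k$. This covers triangles in $\R^3$ but not in $\R^2$. These results apply to measurable colourings.

For arbitrary colourings, Davies~\cite{Davies} solved Rosenfeld's odd distance problem. He found monochromatic pairs with distance in any given residue class. Davies, McCarty and Pilipczuk~\cite{DMP} treated prime and polynomial distances, and noted that such theorems do not extend to triples in general. For equally spaced collinear triples this can be seen from the spherical colourings of~\cite{EGMRSS}. Theorem~\ref{thm:split} extends Davies's theorem to a class of triangles, and Theorem~\ref{thm:ramified} shows that non-collinearity alone does not suffice.

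A recent preprint of OpenAI~\cite{OpenAI} passes from arbitrary to measurable colourings in the unit distance problem; see also~\cite{Davies26,KKV}. By Corollary~\ref{cor:measurable}, no such transfer holds for arbitrary families of triangles in the plane.

Our colourings use the device from~\cite{EGMRSS} for avoiding an inhomogeneous linear equation. We apply it to a twisted form of the function $z^2$, which Kova\v c~\cite{Kovac} used to avoid rectangles of unit area. Colourings of the plane built from valuations go back at least to Monsky~\cite{Monsky}. The proof of Theorem~\ref{thm:split} uses dilation-invariant processes as in~\cite{FK,Fra04}, concatenation~\cite{TZ}, the inverse theorem for Gowers norms~\cite{GTZ}, and Leibman's equidistribution theorem~\cite{Leibman}.

\subsection{Proof sketch}
A fixed linear combination of the values of $z^2$ at $x,x+v,x+\omega v$ equals $v^2$. The same holds for $\sigma(z)\tau(z)$ whenever $\sigma$ and $\tau$ are field embeddings that agree at $\omega$. We choose embeddings for which $\sigma(v)\tau(v)$ stays bounded, and away from zero, on an unbounded family of circles. A discontinuous embedding into $\C$ gives Theorem~\ref{thm:main}. An element of a $p$-adic inertia group gives Theorem~\ref{thm:ramified}.

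At a split prime, $K$ contains a rotation whose powers are $p$-adically unbounded. We use it twice. It first turns a box seminorm estimate along two sides of the triangle into an estimate along all of $K$. This reduces the count to nilmanifolds, where the same rotation excludes any periodic dependence on the size.

\subsection*{Notation}
Put $\T=\R/\Z$ and $e(t)=\exp(2\pi it)$. On $\T^2$, let $\|\cdot\|$ be the distance to $0$ in the maximum norm. A \emph{lattice} is a subgroup of $K$ isomorphic to $\Z^2$, and $\cO$ is the ring of integers of $K$. For an infinite abelian group $L$, the symbol $\E_{h\in L}$ denotes a limit of averages along a F\o lner sequence. We write $\partial_tQ(y)=Q(y+t)-Q(y)$.

\section{Proof outline}

\subsection{Quadratic colourings}
Theorems~\ref{thm:main} and~\ref{thm:ramified} are deduced in Section~\ref{sec:colourings} from the following criterion.

\begin{proposition}\label{prop:colouring}
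Let $\sigma,\tau:\C\to F$ be embeddings into a field $F$ with $\sigma(\omega)=\tau(\omega)$. Let $\xi:F\to\T^2$ be additive, and let $N$ be a positive integer. Suppose that
\[
 \|\xi(\sigma(v)\tau(v))\|\ge2/N\qquad\text{whenever }|v|\in D.
\]
Then $D$ is avoidable for $\Delta$ with $N^8$ colours.
\end{proposition}

\subsection{Stationary colourings}
Except in Section~\ref{sec:colourings}, we assume from now on the hypotheses of Theorem~\ref{thm:split}. Define the multiplicative group
\[
 H=\{h\in K:\ |h|=m/m'\text{ for some positive integers }m\equiv m'\equiv1\!\!\pmod q\}.
\]
Let $\cA$ be the group of maps $z\mapsto y+hz$ with $y\in K$ and $h\in H$. It is countable and solvable, hence amenable. A random function $\psi$ on $K$ is \emph{stationary} if $\psi\circ\alpha$ has the same law as $\psi$ for every $\alpha\in\cA$.

Choose one prime ideal of $\cO$ above each $p\mid q$, and let $\pi$ generate a positive power of their product. Since these primes split, $\pi$ and $\bar\pi$ are coprime. The integer $\pi\bar\pi$ has the same prime factors as $q$. Set
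\begin{equation}\label{eq:w}
 w=\pi/\bar\pi\in H.
\end{equation}
This is the rotation mentioned in the sketch. It is not a root of unity, so $w^k\notin\R$ for $k\ne0$.

Fix $r$. On the compact space of colourings $x:K\to\{1,\dots,r\}$, define $T^vx=x(\cdot+v)$ and $S_hx=x(h\,\cdot)$. Then $T^vS_h=S_hT^{hv}$. Let $\mu$ be the law of a stationary colouring. Functions on this space are taken to be real and bounded. We write $T^vf=f\circ T^v$, and call $f$ \emph{$H$-invariant} if $f\circ S_h=f$ for all $h\in H$. Define
\[
 \Lambda_v(f_0,f_1,f_2)=\int f_0\cdot T^vf_1\cdot T^{\omega v}f_2\,d\mu.
\]
On $H$-invariant functions we have $\Lambda_{hv}=\Lambda_v$ for $h\in H$. The main point is that the count is also invariant under dilation by the remaining integers.

\begin{theorem}\label{thm:stationary}
If $f$ is $H$-invariant, then $\Lambda_n(f,f,f)$ takes the same value for all positive integers $n$.
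\end{theorem}

\begin{proof}[Deduction of Theorem~\ref{thm:split}]
Suppose that an $r$-colouring $\chi$ is a counterexample. Let $X$ be the set of $r$-colourings of $K$ with no monochromatic triple $y,y+v,y+\omega v$ with $v\in bH$. This set is compact and $\cA$-invariant. Given finitely many $v\in bH$, there is a positive integer $m\equiv1\pmod q$ such that each $m|v|$ is an integer congruent to $b$. The colouring $z\mapsto\chi(mz)$ avoids these $v$. By compactness $X$ is nonempty, and by amenability it supports an $\cA$-invariant probability measure $\mu$.

By Gallai's theorem, every colouring of $\Z+\Z\omega$ has a monochromatic triple $y,y+n,y+\omega n$ with $n$ a positive integer. There are countably many choices of $y$, $n$ and the colour. Hence $\Lambda_n(f,f,f)>0$ for some $n$, where $f$ is the indicator that $x(0)$ is a suitable colour. This $f$ is $H$-invariant, so $\Lambda_b(f,f,f)>0$. That contradicts the definition of $X$.
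\end{proof}

\subsection{Control along $K$}
The first step towards Theorem~\ref{thm:stationary} is a seminorm estimate. The seminorms are recalled in Section~\ref{sec:prelim}, and the estimate is proved in Section~\ref{sec:concatenation}.

\begin{proposition}\label{prop:control}
Let $f_0,f_1,f_2$ be $H$-invariant. If $\|f_j\|_{U^{16}(K)}=0$ for some $j$, then $\Lambda_n(f_0,f_1,f_2)=0$ for all $n\ge1$.
\end{proposition}

\subsection{Stationary polynomial orbits}
A \emph{nilmanifold} will mean a quotient $G/\Gamma$ of a connected, simply connected nilpotent Lie group by a discrete cocompact subgroup. A map $g$ into $G$ is polynomial of degree at most $d$ if $\log g$ is.

\begin{definition}
A map $\psi:K\to G/\Gamma$ is a \emph{polynomial orbit} of degree at most $d$ if its restriction to each lattice has the form $g(\cdot)\Gamma$, with $g$ polynomial of degree at most $d$.
\end{definition}

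\begin{proposition}\label{prop:orbit}
Let $\psi:K\to G/\Gamma$ be a stationary random polynomial orbit of bounded degree. Then the law of $(\psi(0),\psi(n),\psi(\omega n))$ is the same for all positive integers $n$.
\end{proposition}

This is proved in Section~\ref{sec:orbits}. Section~\ref{sec:completion} combines the two propositions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Box seminorms}
For a subgroup $L\le K$, let $\mathcal I(L)$ be the $\sigma$-algebra of sets invariant under all $T^v$ with $v\in L$. Define
\[
 \|f\|_{L_1}=\|\E(f\mid\mathcal I(L_1))\|_2,\qquad
 \|f\|_{L_1,\dots,L_s}^{2^s}=\E_{h\in L_s}\|f\cdot T^hf\|_{L_1,\dots,L_{s-1}}^{2^{s-1}}.
\]
Write $\|f\|_{U^s(L)}$ when all $s$ groups equal $L$. We use the following standard facts~\cite{HK,Host,BTZ,TZ}.
\begin{enumerate}
\item[(B1)] The seminorm is symmetric in the $L_i$. It does not increase when one of them is enlarged, and it is continuous along increasing unions in each $L_i$. The last two facts hold because its $2^s$th power is the squared $L^2$ norm of a conditional expectation onto the $L_i$-invariant sets of a cube system.
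\item[(B2)] For $1$-bounded $g_0,g_1,g_2$ and $t,t'\in K$,
\[
 \limsup_{N\to\infty}\Big|\E_{0\le m<N}\int g_0\cdot T^{mt}g_1\cdot T^{mt'}g_2\,d\mu\Big|\le\|g_0\|_{\Z t,\Z t'}.
\]
\item[(B3)] There is a factor $\cZ_{s-1}$ such that $\|f\|_{U^s(K)}=0$ if and only if $\E(f\mid\cZ_{s-1})=0$. The \emph{dual functions}, which are the weak limits
\[
 \E_{h\in K^s}\prod_{\nu\in\{0,1\}^s\setminus\{0\}}T^{\nu\cdot h}g_\nu\qquad(|g_\nu|\le1),
\]
span a dense subspace of $L^2(\cZ_{s-1})$.
\end{enumerate}
The relation $T^vS_h=S_hT^{hv}$ shows that each $S_h$ preserves $\cZ_{s-1}$. For $H$-invariant $f$ it also gives
\begin{equation}\label{eq:rotate}
 \|f\|_{hL_1,\dots,hL_s}=\|f\|_{L_1,\dots,L_s}\qquad(h\in H).
\end{equation}

The next lemma is the Bessel inequality for box norms of Tao and Ziegler~\cite[Theorem~1.24]{TZ}, in the limit where their progressions, here of rank at most two, exhaust the groups.

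\begin{lemma}[Concatenation]\label{lem:TZ}
For $s\ge1$ and $\delta>0$ there is $\eps=\eps(s,\delta)>0$ with the following property. Let $I$ be a finite nonempty set, and let $L_{i,a}$, for $i\in I$ and $1\le a\le s$, be finitely generated subgroups of $K$. If $|f|\le1$ and $\|f\|_{L_{i,1},\dots,L_{i,s}}\ge\delta$ for all $i$, then
\[
 \E_{i,j\in I}\|f\|_{(L_{i,a}+L_{j,a'})_{1\le a,a'\le s}}\ge\eps.
\]
\end{lemma}

\subsection{Nilmanifolds}
A \emph{horizontal character} of $G/\Gamma$ is a continuous homomorphism $\eta:G\to\R$ with $\eta(\Gamma)\subset\Z$. It induces a map $G/\Gamma\to\T$, also written $\eta$. These maps are the characters of the torus $G/[G,G]\Gamma$. We quote Leibman's theorems~\cite[Theorems~B and~C]{Leibman}, combining the second with Weyl's theorem.

\begin{lemma}\label{lem:Leibman}
Let $g:\Z^k\to G$ be polynomial.
\begin{enumerate}
\item There are a closed connected subgroup $J\le G$ and a finite-index subgroup of $\Z^k$ such that, on each coset of the latter, $g(\cdot)\Gamma$ is well distributed in a closed $J$-orbit with respect to its $J$-invariant measure.
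\item If no nontrivial horizontal character is constant on $g(\cdot)\Gamma$, then $g(\cdot)\Gamma$ is well distributed in $G/\Gamma$.
\end{enumerate}
\end{lemma}

A \emph{linear orbit} is a map $z\mapsto\varphi(z)g_0\Gamma$, where $\varphi:K\to G$ is a homomorphism. Composing with an element of $\cA$ gives another linear orbit. Any pointwise limit of linear orbits is a polynomial orbit whose degree is bounded in terms of $G$. Indeed, on a given lattice, a linear orbit is represented by a polynomial sequence adapted to the lower central series, and its Taylor coefficients may be taken in a fixed compact set~\cite[Appendix~C]{GTZ}.

A \emph{box} $B$ is the image of $\{1,\dots,N\}^2$ under an isomorphism of $\Z^2$ onto a lattice $L$. For $\theta:B\to\R$, extended by zero, put
\[
 \|\theta\|_{U^s(B)}^{2^s}=|B|^{-s-1}\sum_{z\in L,\ t\in L^s}\ \prod_{\nu\in\{0,1\}^s}\theta(z+\nu\cdot t).
\]
The inverse theorem of Green, Tao and Ziegler~\cite[Theorem~1.3]{GTZ}, transferred to boxes by the Freiman isomorphism $(n_1,n_2)\mapsto n_1+2Nn_2$, reads as follows.

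\begin{lemma}\label{lem:inverse}
For $s\ge2$ and $\delta>0$ there are $c>0$ and a nilmanifold $G/\Gamma$ with the following property. If $B$ is any box and $\theta:B\to[-1,1]$ satisfies $\|\theta\|_{U^s(B)}\ge\delta$, then $\E_{z\in B}\theta(z)\Phi(\psi(z))\ge c$ for some linear orbit $\psi$ and some $c^{-1}$-Lipschitz function $\Phi:G/\Gamma\to[-1,1]$.
\end{lemma}

\subsection{Polynomials on $K$}
A map from $K$ to an abelian group is a polynomial of degree at most $d$ if all its $(d+1)$-fold differences vanish. Divisibility of $K$ gives a simple form of Weyl's theorem.

\begin{lemma}\label{lem:Weyl}
Let $Q:K\to\T$ be a nonconstant polynomial. Then $kQ$ is nonconstant for every integer $k\ne0$, and $\E_{y\in K}e(Q(y))=0$.
\end{lemma}

\begin{proof}
The highest nonvanishing difference of $Q$ is a nonzero multi-additive map. Its image contains a nontrivial divisible group, so it is not annihilated by $k$.

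The second assertion is clear in degree one. In higher degree, the $t$ for which $\partial_tQ$ is constant form a proper subgroup of $K$. This subgroup has infinite index because $K$ is divisible. The assertion follows by induction and van der Corput's inequality.
\end{proof}

\section{Construction of the colourings}\label{sec:colourings}

\subsection{Proof of Proposition~\ref{prop:colouring}}
Put $Q(z)=\sigma(z)\tau(z)$ and $\kappa=\sigma(\omega)=\tau(\omega)$, so that $\kappa\ne0,1$. For $x,v\in\C$, let $\ell=\sigma(x)\tau(v)+\sigma(v)\tau(x)$. Then
\[
 Q(x+v)-Q(x)=\ell+Q(v),\qquad Q(x+\omega v)-Q(x)=\kappa\ell+\kappa^2Q(v).
\]
With $c_1=1/(1-\kappa)$ and $c_2=1/(\kappa^2-\kappa)$, eliminating $\ell$ gives
\begin{equation}\label{eq:identity}
 Q(v)=c_1\big(Q(x+v)-Q(x)\big)+c_2\big(Q(x+\omega v)-Q(x)\big).
\end{equation}

Partition $\T^2$ into $N^2$ half-open squares of side $1/N$. Let $\chi(z)$ record the squares containing $\xi(c_1Q(z))$ and $\xi(c_2Q(z))$. If $x,x+v,x+\omega v$ have the same colour, then \eqref{eq:identity} gives $\|\xi(Q(v))\|<2/N$, and so $|v|\notin D$.

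Every congruent copy of $\lambda\Delta$ is such a triple with $|v|=\lambda$, or the complex conjugate of one. The colouring $z\mapsto(\chi(z),\chi(\bar z))$ therefore avoids $D$. It uses at most $N^8$ colours. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
Let $k_0=\Q(\omega,\bar\omega)$, and let $\iota:\C\to\C$ be any field embedding that fixes $k_0$ pointwise. Take
\[
 \sigma(z)=\overline{\iota(z)},\qquad \tau(z)=\iota(\bar z).
\]
Both send $\omega$ to $\bar\omega$. If $|v|=\lambda$, then
\[
 |\sigma(v)\tau(v)|=|\iota(v)\iota(\bar v)|=|\iota(\lambda)|^2.
\]
Let $\xi(z)=z/8$ in $\C/\Z[i]=\T^2$. For $1\le|z|\le4$ we have $\|\xi(z)\|\ge1/(8\sqrt2)>1/12$. Proposition~\ref{prop:colouring}, with $N=24$, shows that
\[
 D_\iota=\{\lambda>0:\ 1\le|\iota(\lambda)|\le2\}
\]
is avoidable. It remains to choose $\iota$.

The finitely generated field $k_0$ has only finitely many quadratic subfields. Choose a prime $m$ with $\sqrt m\notin k_0$. Extend the nontrivial automorphism of $k_0(\sqrt m)/k_0$ to an automorphism $\iota$ of $\C$. The points $(s+t\sqrt m,s-t\sqrt m)$ with $s,t\in\Q$ are dense in $\R^2$. Hence $D_\iota$ is dense in $(0,\infty)$.

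Now let $D$ be algebraically independent over $k_0$, and extend it to a transcendence basis of $\C/k_0$. The interval $[1,2]$ contains a set of cardinality $2^{\aleph_0}$ that is algebraically independent over $k_0$. Any injection of the basis into this set extends to an embedding $\iota$ fixing $k_0$. For this embedding, $D\subset D_\iota$. \qed

\subsection{Proof of Theorem~\ref{thm:ramified}}

\begin{lemma}\label{lem:roots}
There is an $\F_{p^2}$-linear map $\phi:\overline{\F}_p\to\F_{p^2}$ which is nonzero at every root of unity whose order is a power of $2$.
\end{lemma}

\begin{proof}
For $p=2$ the only such root is $1$. Let $p$ be odd, let $M$ be the group of these roots, and put $M_0=M\cap\F_{p^2}$. Then $|M_0|=2^a$, where $a=v_2(p^2-1)\ge3$. Since $v_2(p^{2k}-1)=a+v_2(k)$, an element $\zeta$ of order $2^{a+j}$ has degree $2^j$ over $\F_{p^2}$. Thus $1,\zeta,\dots,\zeta^{2^j-1}$, which represent the cosets of $M_0$ in $\langle\zeta\rangle$, are linearly independent. It follows that any set of representatives for $M/M_0$ is linearly independent. Choose $\phi$ to send each representative to $1$.
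\end{proof}

The fields $\C$ and $\overline{\Q}_p$ are abstractly isomorphic. We choose an isomorphism $\iota:\C\to\overline{\Q}_p$ for which $\iota(\omega)$ and $\iota(\bar\omega)$ are conjugate in a ramified quadratic extension of $\Q_p$. In case (1), any isomorphism will do. In case (2), take algebraically independent $s,t\in\Q_p$, and prescribe $\iota(\omega)=s+t\sqrt p$ and $\iota(\bar\omega)=s-t\sqrt p$.

Some element of the inertia subgroup of $\operatorname{Gal}(\overline{\Q}_p/\Q_p)$ interchanges these two conjugates. Let $\gamma$ be its pro-$2$ component in the procyclic group that it generates. Then $\gamma$ still interchanges them. The embeddings
\[
 \sigma(z)=\gamma(\iota(z)),\qquad \tau(z)=\iota(\bar z)
\]
therefore agree at $\omega$. If $v=nu$ with $n$ a positive integer and $|u|=1$, then
\[
 \sigma(v)\tau(v)=n^2\,\gamma(y)/y,\qquad y=\iota(u).
\]

The quotient $\gamma(y)/y$ is a unit. Let $\zeta\in\overline{\F}_p$ be its residue. Since $\gamma$ acts trivially on residues, $\gamma^j(y)/y$ has residue $\zeta^j$. Some $\gamma^{2^k}$ fixes $y$, so the order of $\zeta$ is a power of $2$.

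On the valuation ring of $\overline{\Q}_p$, let $\xi$ be reduction, followed by the map $\phi$ of Lemma~\ref{lem:roots}, followed by an additive isomorphism $\F_{p^2}\to(p^{-1}\Z/\Z)^2$. As $\T^2$ is divisible, $\xi$ extends additively to $\overline{\Q}_p$. For $p\nmid n$ we have $\phi(n^2\zeta)\ne0$, and hence $\|\xi(\sigma(v)\tau(v))\|\ge1/p$. Apply Proposition~\ref{prop:colouring} with $N=2p$. \qed

\section{Concatenation along rotations}\label{sec:concatenation}

In this section we prove Proposition~\ref{prop:control}. We may take the functions to be $1$-bounded. Suppose that $\Lambda_n(f_0,f_1,f_2)\ne0$, and let $f$ be any one of $f_0,f_1,f_2$. We must show that $\|f\|_{U^{16}(K)}>0$.

We have $\Lambda_n=\Lambda_{n(1+qm)}$ for all $m\ge0$. Average over $m$, and apply (B2) with the vertex carrying $f$ as the base point. This gives
\[
 \|f\|_{\Z t,\Z t'}>0
\]
for some nonzero $t,t'\in K$.

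\subsection{From two directions to a lattice}
By \eqref{eq:rotate}, the seminorm is unchanged if $t,t'$ are replaced by $w^it,w^it'$. Apply Lemma~\ref{lem:TZ} to these pairs, with $I=\{1,\dots,R\}$. No nonzero power of $w$ is real. So for each $i$, there are at most four $j$ for which one of the four resulting sums has rank one. When $R$ is large, some pair $(i,j)$ therefore gives a positive seminorm along four lattices. These all contain $N\cO$ for some integer $N\ge1$. By (B1),
\[
 \|f\|_{U^4(N\cO)}>0.
\]

\subsection{From a lattice to $K$}
Apply \eqref{eq:rotate} and Lemma~\ref{lem:TZ} to the lattices $L_i=w^{2i}N\cO$, for $1\le i\le R$, and let $R\to\infty$. We obtain $\eps>0$ and pairs $(i,j)$, with $k=|i-j|$ arbitrarily large, such that $\|f\|_{U^{16}(L_i+L_j)}\ge\eps$. Since $\pi$ and $\bar\pi$ are coprime,
\[
 L_i+L_j=w^{i+j}N(\pi\bar\pi)^{-k}\big(\pi^{2k}\cO+\bar\pi^{2k}\cO\big)=w^{i+j}N(\pi\bar\pi)^{-k}\cO.
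\]
By \eqref{eq:rotate}, the same lower bound holds along $m^{-1}N(\pi\bar\pi)^{-k}\cO$ for every positive integer $m\equiv1\pmod q$.

Every integer prime to $q$ divides such an $m$, and every prime factor of $q$ divides $\pi\bar\pi$. Hence every lattice is contained in one of the lattices just found. By (B1), we have $\|f\|_{L'_1,\dots,L'_{16}}\ge\eps$ for all lattices $L'_1,\dots,L'_{16}$. Let these increase to $K$, one at a time. We conclude that $\|f\|_{U^{16}(K)}\ge\eps$. \qed

\section{Stationary polynomial orbits}\label{sec:orbits}

In this section we prove Proposition~\ref{prop:orbit}, beginning with the case of a torus. Random polynomials are assumed to have bounded degree.

\subsection{Invariant random subgroups}

\begin{lemma}\label{lem:subgroup}
Let $j\ge1$, and let $\cN$ be a random subgroup of $K$ such that $h^j\cN$ has the same law as $\cN$ for every $h\in H$. Then almost surely $\cN=\{0\}$ or $\cN=K$.
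\end{lemma}

\begin{proof}
Let $m\equiv1\pmod q$ be a positive integer. The event $t\in\cN$ is contained in the event $m^jt\in\cN$, and the two have equal probability. So almost surely $\cN$ is closed under division by all integers prime to $q$. By Poincar\'e recurrence, it is also almost sure that for each $t\in\cN$, the set of $k\in\Z$ with $w^kt\in\cN$ is unbounded above and below.

Take a nonzero $\cN$ with both properties, and rescale it so that $1\in\cN$. It contains some $w^k\notin\R$, and hence a lattice. Thus $K/\cN$ is a torsion group, whose $p$-primary part vanishes for $p\nmid q$.

Suppose that the $p$-primary part is nonzero for some $p\mid q$, and take a nontrivial character of it. Since $\cN$ contains a lattice, this character extends continuously to $K\otimes\Q_p=\Q_p\times\Q_p$. Hence there is $(\alpha,\beta)\ne(0,0)$ in $\Q_p^2$ such that $\alpha z_1+\beta z_2\in\Z_p$ whenever $(z_1,z_2)$ is the image of an element of $\cN$. By \eqref{eq:w}, the image of $w$ is $(w_1,w_1^{-1})$ with $|w_1|_p\ne1$. So $\alpha w_1^k+\beta w_1^{-k}$ is bounded along sequences $k\to+\infty$ and $k\to-\infty$. This forces $\alpha=\beta=0$, a contradiction.
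\end{proof}

\begin{lemma}\label{lem:injective}
A stationary random polynomial $Q:K\to\T$ is almost surely either constant or injective.
\end{lemma}

\begin{proof}
Fix $t\ne0$. The event that $\partial_tQ$ is nonconstant is translation invariant. Averaging over translations and using Lemma~\ref{lem:Weyl}, we see that on this event each value $\partial_tQ(y)$ is uniformly distributed in $\T$. So almost surely, if $\partial_tQ$ vanishes somewhere, then it vanishes identically. Now apply Lemma~\ref{lem:subgroup}, with $j=1$, to the group of periods of $Q$.
\end{proof}

\subsection{The abelian case}
The next lemma is where non-collinearity enters. It excludes a right-hand side such as $|v|^2/2$, which is invariant under rotations.

\begin{lemma}\label{lem:functional}
Suppose that $Q_0,Q_1,Q_2,\rho:K\to\T$ satisfy
\[
 Q_0(y)+Q_1(y+v)+Q_2(y+\omega v)=\rho(v)\qquad(y,v\in K).
\]
Then $\rho(v)=\rho(0)+\xi_1(v)+\xi_2(v^2)$ for unique additive maps $\xi_1,\xi_2:K\to\T$.
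\end{lemma}

\begin{proof}
Take differences in $(y,v)$ along $(0,s)$ and along $(-t,t)$. This gives
\[
 \partial_{\omega s}\partial_{(\omega-1)t}Q_2(y+\omega v)=\partial_s\partial_t\rho(v).
\]
The right-hand side does not involve $y$. So each $\partial_s\partial_tQ_2$ is a constant $B(s,t)$, where $B$ is symmetric and biadditive. Moreover
\[
 \partial_s\partial_t\rho=B(\omega s,\omega t)-B(\omega s,t).
\]
Symmetry in $s,t$ now gives $B(\omega s,t)=B(s,\omega t)$. Biadditivity gives $B(as,t)=B(s,at)$ for $a\in\Q$. Since $K=\Q+\Q\omega$, it follows that $B(s,t)=B(st,1)$.

Put $\xi_2(z)=B(\omega(\omega-1)z/2,1)$. Then $\rho(v)-\xi_2(v^2)$ has vanishing second differences, which gives the formula. Uniqueness follows from $\partial_s\partial_t\rho=\xi_2(2st)$.
\end{proof}

\begin{lemma}\label{lem:abelian}
Let $(Q_0,Q_1,Q_2):K\to\T^3$ be a stationary random polynomial. Then
\[
 \E\,e\big(Q_0(0)+Q_1(n)+Q_2(\omega n)\big)
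\]
does not depend on the positive integer $n$.
\end{lemma}

\begin{proof}
Put $R(y,v)=Q_0(y)+Q_1(y+v)+Q_2(y+\omega v)$. Let $V$ be the random set of $v\in K$ for which $R(\cdot,v)$ is constant. This set is unchanged when the $Q_i$ are translated together, and its law is invariant under $H$.

We claim that almost surely $n\in V$ implies $V=K$. The map $v\mapsto R(\cdot,v)-R(0,v)$ is polynomial. It takes values in the group of polynomials $K\to\T$ vanishing at $0$, which is torsion-free by Lemma~\ref{lem:Weyl}. So it is an ordinary polynomial on $K\cong\Q^2$ with coefficients in a $\Q$-vector space, and $V$ is its zero set. By Poincar\'e recurrence, almost surely each $v\in V$ has $w^kv\in V$ for infinitely many $k$, and $(1+q)^lv\in V$ for infinitely many $l$. If $n\in V$, then $V$ contains infinitely many lines through the origin. This proves the claim.

Averaging over $y$ and using Lemma~\ref{lem:Weyl}, we see that the event $n\notin V$ contributes nothing to the expectation. Let $\mathcal E$ be the $\cA$-invariant event $V=K$. On $\mathcal E$, Lemma~\ref{lem:functional} gives
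\[
 R(y,v)=\rho(v)=\rho(0)+\xi_1(v)+\xi_2(v^2).
\]
Conditionally on $\mathcal E$, the law of $\rho$ is invariant under $\rho\mapsto\rho(h\,\cdot)$ for $h\in H$. Apply Lemma~\ref{lem:subgroup} to $\ker\xi_j$. Almost surely each $\xi_j$ is zero or injective, and in the latter case $\xi_j(n^j)$ is irrational. Unless $\xi_1=\xi_2=0$, the polynomial $m\mapsto\rho(n(1+qm))$ is therefore nonconstant with an irrational leading coefficient. Weyl's theorem gives
\[
 \E\,1_{\mathcal E}\,e(\rho(n))
 =\lim_{N\to\infty}\E\,1_{\mathcal E}\,\E_{0\le m<N}e\big(\rho(n(1+qm))\big)
 =\E\,1_{\mathcal E}1_{\{\xi_1=\xi_2=0\}}\,e(\rho(0)).
\]
The last expression does not depend on $n$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:orbit}}
We induct on $\dim G$, allowing any degree bound. The case $\dim G=0$ is trivial. By ergodic decomposition, we may assume that the law of $\psi$ is ergodic under $\cA$.

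Suppose first that $\eta\circ\psi$ is constant with positive probability, for some nontrivial horizontal character $\eta$. By Lemma~\ref{lem:Weyl}, we may assume that $\eta(\gamma_0)=1$ for some $\gamma_0\in\Gamma$. By ergodicity, $\eta\circ\psi$ is almost surely equal to one fixed constant. Translating $\psi$ by a fixed element of $G$, we may take this constant to be $0$. If $\psi=g\Gamma$ on a lattice, then $\eta\circ g$ is integer valued there. The polynomial $g\gamma_0^{-\eta\circ g}$ represents the same orbit, has bounded degree, and takes values in $G'=\ker\eta$. So $\psi$ is a stationary polynomial orbit in $G'/(G'\cap\Gamma)$, and the induction hypothesis applies.

Otherwise Lemma~\ref{lem:injective} shows that, almost surely, $\eta\circ\psi$ is injective for every nontrivial $\eta$. Fix such a $\psi$, put $v_m=n(1+qm)$, and consider
\begin{equation}\label{eq:triple}
 (y,m)\longmapsto\big(\psi(y),\psi(y+v_m),\psi(y+\omega v_m)\big),\qquad (y,m)\in(\Z+\Z\omega)\times\Z.
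\end{equation}
By Lemma~\ref{lem:Leibman}(1), on each coset of some finite-index subgroup this sequence is well distributed in a closed orbit of a connected group $J\le G^3$.

Consider any two of the three vertices. Within a coset we can move either one while keeping the other fixed. By injectivity, no nontrivial horizontal character of $(G/\Gamma)^2$ is constant on the corresponding two coordinates of \eqref{eq:triple}. By Lemma~\ref{lem:Leibman}(2), the orbit projects onto $(G/\Gamma)^2$. Comparing dimensions, we see that $J$ projects onto $G^2$ in every pair of coordinates.

We now use a commutator argument of Ribet~\cite{Ribet}. Given $g,g'\in G$, the group $J$ has elements of the forms $(g,1,*)$ and $(g',*,1)$. Their commutator is $([g,g'],1,1)$. By symmetry, $J\supset[G,G]^3$. The limiting distribution of \eqref{eq:triple} is therefore invariant under $[G,G]^3$.

For $m\ge0$, stationarity shows that each term of \eqref{eq:triple} has the law of $(\psi(0),\psi(n),\psi(\omega n))$. This law is thus the expectation of the limiting distribution, and so it too is invariant under $[G,G]^3$. It is therefore determined by its projection to the torus $(G/[G,G]\Gamma)^3$. By Lemma~\ref{lem:abelian}, the Fourier coefficients of that projection do not depend on $n$. \qed

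\section{Approximation by nilsequences and completion of proof}\label{sec:completion}

In this section we prove Theorem~\ref{thm:stationary}. Put $s=16$. If $f$ is $H$-invariant, then so is $\E(f\mid\cZ_{s-1})$. By Proposition~\ref{prop:control} and (B3), we may assume that $f$ is $\cZ_{s-1}$-measurable. We also normalize so that $|f|\le1$.

\subsection{An approximation that is uniform in the lattice}
The following lemma adapts the approximation of anti-uniform sequences in~\cite{Fra15}, using duality as in~\cite{Gowers}. The nilmanifold does not depend on the lattice, and this is why we needed control along all of $K$.

\begin{lemma}\label{lem:approximation}
For every $\eps>0$ there are a nilmanifold $Y$ and a finite set $\mathcal S$ of continuous functions $Y\to[-1,1]$ with the following property. For every box $B$ in every lattice, one can choose $\Phi_x\in\mathcal S$ and linear orbits $\psi_x:K\to Y$, measurably in $x$, such that
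\[
 \int\E_{z\in B}\big|f(T^zx)-\Phi_x(\psi_x(z))\big|\,d\mu(x)\le5\eps.
\]
\end{lemma}

\begin{proof}
Let $\Theta_\delta$ be the set of $\theta:B\to[-1,1]$ with $\|\theta\|_{U^s(B)}\le\delta$. We first show that, for a dual function $\mathcal D$ as in (B3) and measurably chosen $\theta_x\in\Theta_\delta$,
\begin{equation}\label{eq:anti}
 \Big|\int\E_{z\in B}\theta_x(z)\mathcal D(T^zx)\,d\mu(x)\Big|=O_s(\delta).
\end{equation}
For $t\in B^s$, substitute $z=z_0+t_1+\dots+t_s$, where $z_0$ ranges over a fixed set of size $O_s(|B|)$. In the F\o lner average defining $\mathcal D$, replace $h$ by $h-t$. The factor indexed by $\nu\ne0$ then does not involve $t_j$ for any $j$ with $\nu_j=1$.

Now average over $t\in B^s$. Let $L$ be the lattice and $N$ the side of $B$, and regard the $t_j$ as elements of $L/C_sNL$, with $C_s$ a large integer. The cutoffs $1_B(t_j)$ can be absorbed into the other factors. For fixed $x,h,z_0$, applying Cauchy--Schwarz in each $t_j$ removes all factors except $\theta_x$. This bounds the average by $O_s(\|\theta_x\|_{U^s(B)})$ and proves \eqref{eq:anti}.

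Approximate $f$ within $\eps$ in $L^2$ by a finite combination of dual functions. By \eqref{eq:anti}, there is $\delta>0$, independent of $B$, such that
\begin{equation}\label{eq:sup}
 \int\sup_{\theta\in\Theta_\delta}\langle\theta,f_x\rangle\,d\mu(x)\le2\eps.
\end{equation}
Here $f_x(z)=f(T^zx)$, and the inner product is that of $L^2(B)$ with the uniform probability measure.

Apply Lemma~\ref{lem:inverse} with this $\delta$. Let $\mathcal C$ be the convex hull of the functions $\Phi\circ\psi$ on $B$ that are allowed there. This set is symmetric about $0$. By duality, the distance in $L^1(B)$ from $f_x$ to $c^{-1}\mathcal C$ is
\[
 \sup_{|\theta|\le1}\Big(\langle\theta,f_x\rangle-c^{-1}\sup_{u\in\mathcal C}\langle\theta,u\rangle\Big)\le\sup_{\theta\in\Theta_\delta}\langle\theta,f_x\rangle,
\]
because the bracket is nonpositive when $\theta\notin\Theta_\delta$. By \eqref{eq:sup}, this distance has mean at most $2\eps$.

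By random sampling, every element of $\mathcal C$ is within $c\eps$ in $L^1(B)$ of an average of $M=\lceil(c\eps)^{-2}\rceil$ functions $\Phi\circ\psi$. Such an average is a Lipschitz function of one linear orbit in $Y=(G/\Gamma)^M$. Multiply it by $c^{-1}$ and truncate to $[-1,1]$. The resulting functions on $Y$ are uniformly Lipschitz, so they have a finite $\eps$-net $\mathcal S$ in the uniform norm. Finally, the choices can be made measurably, at the cost of a further $\eps$, by first rounding $f_x$ to one of finitely many functions.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stationary}}
Fix positive integers $n_1,n_2$ and $\eps>0$, and take $Y$ and $\mathcal S$ from Lemma~\ref{lem:approximation}. Let $(\mathcal F_k)$ be a right F\o lner sequence in $\cA$. The finitely many points
\[
 \alpha(an),\qquad \alpha\in\mathcal F_k,\quad a\in\{0,1,\omega\},\quad n\in\{n_1,n_2\},
\]
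lie in some lattice. Choose a box $B_k$ in that lattice, so large that its translate by any of these points differs from it in at most $|B_k|/k$ elements. Apply Lemma~\ref{lem:approximation} to $B_k$.

Choose $x$ with law $\mu$, and choose $y\in B_k$ and $\alpha\in\mathcal F_k$ uniformly, all three independently. Set
\[
 \Phi^{(k)}=\Phi_x,\qquad \psi^{(k)}(z)=\psi_x(y+\alpha(z)).
\]
Since $f$ is $H$-invariant, for $n\in\{n_1,n_2\}$ we have
\[
 \Lambda_n(f,f,f)=\E\prod_{a\in\{0,1,\omega\}}f\big(T^{y+\alpha(an)}x\big)
 =\E\prod_{a\in\{0,1,\omega\}}\Phi^{(k)}\big(\psi^{(k)}(an)\big)+O(\eps+1/k).
\]

The space $\mathcal S\times Y^K$ is compact and metrizable. Along a subsequence, $(\Phi^{(k)},\psi^{(k)})$ converges in law to a pair $(\Phi,\psi)$. By the F\o lner property, $\psi$ is stationary conditionally on each value of $\Phi$. Each $\psi^{(k)}$ is a linear orbit, so $\psi$ is almost surely a polynomial orbit of bounded degree. In the limit,
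\[
 \Lambda_n(f,f,f)=\E\,\Phi(\psi(0))\,\Phi(\psi(n))\,\Phi(\psi(\omega n))+O(\eps)\qquad(n\in\{n_1,n_2\}).
\]
By Proposition~\ref{prop:orbit}, the expectation is the same for $n_1$ and $n_2$. Letting $\eps\to0$ proves Theorem~\ref{thm:stationary}, and with it Theorem~\ref{thm:split}. \qed

\begin{thebibliography}{99}

\bibitem{BTZ} V. Bergelson, T. Tao and T. Ziegler, \emph{An inverse theorem for the uniformity seminorms associated with the action of $\F_p^\infty$}, Geom. Funct. Anal. \textbf{19} (2010), 1539--1596.

\bibitem{Bourgain} J. Bourgain, \emph{A Szemer\'edi type theorem for sets of positive density in $\R^k$}, Israel J. Math. \textbf{54} (1986), 307--316.

\bibitem{Davies} J. Davies, \emph{Odd distances in colourings of the plane}, Geom. Funct. Anal. \textbf{34} (2024), 19--31.

\bibitem{Davies26} J. Davies, \emph{Measurable obstructions for unmeasurable colourings}, preprint (2026), arXiv:2610.12301.

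\bibitem{DMP} J. Davies, R. McCarty and M. Pilipczuk, \emph{Prime and polynomial distances in colourings of the plane}, Israel J. Math. \textbf{273} (2026), arXiv:2308.02483.

\bibitem{EGMRSS} P. Erd\H os, R. L. Graham, P. Montgomery, B. L. Rothschild, J. Spencer and E. G. Straus, \emph{Euclidean Ramsey theorems. I}, J. Combin. Theory Ser. A \textbf{14} (1973), 341--363.

\bibitem{FM} K. J. Falconer and J. M. Marstrand, \emph{Plane sets with positive density at infinity contain all large distances}, Bull. London Math. Soc. \textbf{18} (1986), 471--474.

\bibitem{Fra04} N. Frantzikinakis, \emph{The structure of strongly stationary systems}, J. Anal. Math. \textbf{93} (2004), 359--388.

\bibitem{Fra15} N. Frantzikinakis, \emph{Multiple correlation sequences and nilsequences}, Invent. Math. \textbf{202} (2015), 875--892.

\bibitem{FK} H. Furstenberg and Y. Katznelson, \emph{A density version of the Hales--Jewett theorem}, J. Anal. Math. \textbf{57} (1991), 64--119.

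\bibitem{FKW} H. Furstenberg, Y. Katznelson and B. Weiss, \emph{Ergodic theory and configurations in sets of positive density}, in Mathematics of Ramsey Theory, Springer, Berlin, 1990, 184--198.

\bibitem{Gowers} W. T. Gowers, \emph{Decompositions, approximate structure, transference, and the Hahn--Banach theorem}, Bull. London Math. Soc. \textbf{42} (2010), 573--606.

\bibitem{GTZ} B. Green, T. Tao and T. Ziegler, \emph{An inverse theorem for the Gowers $U^{s+1}[N]$-norm}, Ann. of Math. (2) \textbf{176} (2012), 1231--1372.

\bibitem{Host} B. Host, \emph{Ergodic seminorms for commuting transformations and applications}, Studia Math. \textbf{195} (2009), 31--49.

\bibitem{HK} B. Host and B. Kra, \emph{Nonconventional ergodic averages and nilmanifolds}, Ann. of Math. (2) \textbf{161} (2005), 397--488.

\bibitem{KKV} M. Koshelev, A. Kupavskii and V. Voronov, \emph{Ordinary and measurable colorings of Euclidean three-space}, preprint (2026), arXiv:2610.18907.

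\bibitem{Kovac} V. Kova\v c, \emph{Coloring and density theorems for configurations of a given volume}, arXiv:2309.09973.

\bibitem{Leibman} A. Leibman, \emph{Pointwise convergence of ergodic averages for polynomial actions of $\Z^d$ by translations on a nilmanifold}, Ergodic Theory Dynam. Systems \textbf{25} (2005), 215--225.

\bibitem{Monsky} P. Monsky, \emph{On dividing a square into triangles}, Amer. Math. Monthly \textbf{77} (1970), 161--164.

\bibitem{OpenAI} OpenAI, \emph{The Euclidean plane is not five-colorable}, preprint (2026), github.com/openai/math.

\bibitem{Ribet} K. A. Ribet, \emph{Galois action on division points of abelian varieties with real multiplications}, Amer. J. Math. \textbf{98} (1976), 751--804.

\bibitem{TZ} T. Tao and T. Ziegler, \emph{Concatenation theorems for anti-Gowers-uniform functions and Host--Kra characteristic factors}, Discrete Anal. (2016), Paper No.~13.

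\end{thebibliography}
\end{document}
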